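\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\PS}{PS}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hc}{\mathrm{H}}
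\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dw}{\dot{w}}
\newcommand{\ds}{\dot{s}}
\newcommand{\tw}{\widetilde{\tau}}

\title{An elementary proof of a conjecture of Breuil--Herzig}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a split reductive group over $\Qp$ whose centre is connected and whose derived group is simply connected.
Hauseux proved that certain chains of three unitary principal series of $G$ cannot occur, and deduced a characterisation of the representation $\Pi(\rho)^{\mathrm{ord}}$ of Breuil and Herzig which implies their uniqueness conjecture.
We give short proofs of both theorems, using neither derived ordinary parts nor reduction modulo powers of $p$.
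The chains are excluded by one exact sequence for $\Ext^1$, obtained by computing $1$-cocycles with values in measures on Bruhat cells.
The characterisation then follows by counting words in the simple roots.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Context}

Let $G$ be a split connected reductive group over $\Qp$, with connected centre and simply connected derived group, and let $E$ be a finite extension of $\Qp$.
To a generic ordinary Galois representation $\rho$ with values in the dual group, Breuil and Herzig (\cite{BH}) attach a unitary Banach representation $\Pi(\rho)^{\mathrm{ord}}$ of $G(\Qp)$ over $E$.
It is built from principal series, and is meant to be the principal series part of a $p$-adic Langlands correspondence.
They conjectured that each of its indecomposable summands is determined by the layers of its socle filtration (\cite[Conjecture 3.5.1]{BH}).

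Hauseux (\cite{Hau19}) proved this, under the assumption that the principal series involved are irreducible, by showing that each summand has a maximality property.
Our purpose is to prove his results in a simpler way.

\subsection*{Main results}

Fix a split maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing it.
Let $W$, $\Phi^+$ and $\Delta$ be the Weyl group, the positive roots and the simple roots.
Choose an algebraic character $\theta$ of $T$ with $\langle\theta,\alpha^\vee\rangle=1$ for all $\alpha\in\Delta$, and put $\varepsilon(x)=x|x|_p$ for $x\in\Qp^\times$.
All representations and characters are continuous and unitary.
The \emph{principal series} are the representations
\[
\PS(\chi)=\Ind_{B^-(\Qp)}^{G(\Qp)}\chi\cdot(\varepsilon^{-1}\circ\theta),
\qquad \chi:T(\Qp)\to E^\times .
\]
Following \cite{Hau19}, we call $\chi$ \emph{weakly generic}, \emph{generic} or \emph{strongly generic} if it is fixed by no simple reflection, by no reflection, or by no non-trivial element of $W$ respectively.

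The first result (Theorem \ref{theo:chain}) is \cite[Théorème 1.1]{Hau19}, without the genericity hypothesis made there when $\chi'=\chi''$.

\begin{theo}\label{theo:1}
Let $\chi,\chi',\chi''$ be characters with $\chi\neq\chi''$.
If $\chi'=\chi$, assume that $\chi$ is weakly generic.
Then no admissible representation of length three has socle $\PS(\chi)$, cosocle $\PS(\chi'')$ and middle constituent $\PS(\chi')$.
\end{theo}

For $J\subset\Delta$, let $\Sc(J)$ be the set of subsets of $J$ whose elements are pairwise orthogonal, the empty set included.
For $I\in\Sc(\Delta)$, put $s_I=\prod_{\alpha\in I}s_\alpha$.
Let $\Psi\subset\Phi^+$ be a closed subset and $W_\Psi=\{w\in W\mid w(\Psi)\subset\Phi^+\}$.
Suppose that $\chi$ is generic, that $w\in W_\Psi$, and that the representations
\begin{equation}\label{const}
\PS(s_Iw(\chi)),\qquad I\in\Sc(\Delta\cap w(\Psi)),
\end{equation}
are topologically irreducible.
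The construction of Breuil and Herzig then yields a representation $\Pi(\chi)_{\Psi,w}$ with socle $\PS(w(\chi))$ whose Jordan--Hölder factors are the representations \eqref{const}, each occurring once.
The summands of $\Pi(\rho)^{\mathrm{ord}}$ are of this form.
The main theorem (Theorem \ref{theo:ord}) is \cite[Théorème 1.2]{Hau19}, with a small complement.

\begin{theo}\label{theo:2}
Let $\chi$, $\Psi$ and $w$ be as above.
Let $\Pi$ be an admissible representation with socle $\PS(w(\chi))$.
Assume that every irreducible subquotient of $\Pi/\soc\Pi$ is a principal series, and is not isomorphic to $\PS(w'(\chi))$ for any $w'\in W_\Psi$.
Then $\Pi$ is isomorphic to a closed subrepresentation of $\Pi(\chi)_{\Psi,w}$.

It is enough to exclude $w'=w$ and those $w'\in W_\Psi$ of the form $s_\alpha w$ with $\alpha\in\Delta$, and $\Pi(\chi)_{\Psi,w}$ itself satisfies this weaker hypothesis.
\end{theo}

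As in \cite{Hau19}, there are two consequences (Corollaries \ref{coro:BH} and \ref{coro:ord}).
The first contains the conjecture of Breuil and Herzig.

\begin{coro}\label{coro:1}
An admissible representation of finite length with the same socle and the same Jordan--Hölder factors (with multiplicities) as $\Pi(\chi)_{\Psi,w}$ is isomorphic to it.
\end{coro}

\begin{coro}\label{coro:2}
Assume that $\chi$ is strongly generic and that the representations \eqref{const} are irreducible for all $w\in W_\Psi$.
Then $\bigoplus_{w\in W_\Psi}\Pi(\chi)_{\Psi,w}$ is the largest admissible representation $\Pi$ such that
\begin{enumerate}
\item $\soc\Pi\cong\bigoplus_{w\in W_\Psi}\PS(w(\chi))$;
\item every irreducible subquotient of $\Pi/\soc\Pi$ is a principal series which does not occur in $\soc\Pi$.
\end{enumerate}
\end{coro}

\subsection*{Methods used}

The proof in \cite{Hau19} reduces modulo powers of $p$ and computes Emerton's derived ordinary parts (\cite{Em2}) along a parabolic subgroup, by means of spectral sequences with Hecke action.
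It also uses the determination of $\Ext^1$ between principal series in \cite{Hau16}, which rests on the same tools, and it ends with an induction in six steps.
The computations were extended in \cite{Hau18}.
Modulo $p$, they can now be replaced by Heyer's geometrical lemma in the derived category (\cite{Hey}), and Jakovác and Zábrádi (\cite{JZ}) reproved the analogue of Theorem \ref{theo:1} for $\GL_n$ with multivariable $(\varphi,\Gamma)$-modules.

We use none of these results and work directly with Banach spaces.
Apart from the definition of $\Pi(\chi)_{\Psi,w}$ and generalities on admissible representations, we need the Bruhat decomposition, Mahler's theorem and group cohomology in degrees $0$ and $1$.
There are three steps.

In Section \ref{sec:cocycles}, we let $L$ be the Levi subgroup of a standard parabolic subgroup $P$ and establish an exact sequence (Proposition \ref{prop:key})
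\[
\Ext^1_L(\sigma,\PS_L(\chi))\to\Ext^1_G(\Ind_{P^-}^G\sigma,\PS(\chi))\to\bigoplus_{\gamma\in\Delta-\Delta_L}\Hom_L(\sigma,\PS_L(s_\gamma(\chi))).
\]
An extension gives a $1$-cocycle of $B^-$ with values in measures on $P^-\backslash G$.
On each Bruhat cell of positive dimension, the class of such a cocycle is determined by its value at one unipotent element.
Cells of dimension at least $2$ contribute nothing because there is no $p$-adic Haar measure, and cells of dimension $1$ give the last term.
In Subsection \ref{ssec:chain}, Theorem \ref{theo:1} is deduced from the naturality of this sequence.
In Subsection \ref{ssec:BH}, we attach words in the simple roots to the constituents of $\Pi$.
Theorem \ref{theo:chain} allows us to permute their letters, and this bounds the length of $\Pi$ by that of $\Pi(\chi)_{\Psi,w}$.
Maximality is a formal consequence of the bound.

Several ideas come from earlier work.
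Filtering by Bruhat cells is the classical method of \cite{BZ}, used in the present setting in \cite{Em2,Hau16,Hau19}.
The shape of the exact sequence is the one predicted by \cite[(3.7.6)]{Em2} and the conjecture on derived ordinary parts in \cite{Hau19}; modulo $p$, a description in all degrees is in \cite{Hey}, where a dévissage along a subnormal series also appears.
For $\GL_2(\Qp)$, extensions were studied by restriction to the Borel subgroup in \cite{Col}.
Characters are separated by fundamental coweights in \cite[\S~3.1]{Hau19}, and the chain theorem is viewed as the non-vanishing of a higher extension in \cite{JZ}.
Bounding a module by the quadratic relations of a quiver is a standard device.
What we add is the direct proof of the exact sequence and the two arguments which exploit it.

\subsection*{Notation and conventions}

From now on, algebraic groups are identified with their groups of $\Qp$-points.
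We write $N,N^-$ for the unipotent radicals of $B,B^-$, $U_\alpha$ for the root subgroups, $\ell$ for the length on $W$ and $\dw$ for a representative of $w\in W$.
For a standard parabolic subgroup $P$ with standard Levi subgroup $L$, we write $P^-=LN_P^-$ for the opposite parabolic subgroup, $\Delta_L$ and $W_L$ for the simple roots and the Weyl group of $L$, and $B_L^-=B^-\cap L=TN_L^-$.

A \emph{representation} is a continuous representation on an $E$-Banach space with an invariant norm.
Morphisms are continuous and subrepresentations are closed.
Since $E$ is discretely valued, the Hahn--Banach theorem holds.
By \cite{ST}, the admissible representations are those whose dual is finitely generated over the Iwasawa algebra of a compact open subgroup, which is noetherian.
They form an abelian category whose objects are artinian, and an extension of two of them is admissible.
The spaces $\Ext^n$ are the Yoneda extension groups in this category.

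For parabolic subgroups $H\subset H'$, continuous induction $\Ind_H^{H'}$ is exact, transitive and right adjoint to restriction (Frobenius reciprocity).
Parabolic induction preserves admissibility (see \cite[\S~3.1]{BH}).
If $\tau$ is a finite-dimensional representation of $T$, then $w(\tau)$ is the representation $t\mapsto\tau(\dw^{-1}t\dw)$, and we put
\[
\tw=\tau\otimes(\varepsilon^{-1}\circ\theta),\qquad \PS_L(\tau)=\Ind_{B_L^-}^L\tw,\qquad \PS(\tau)=\PS_G(\tau)=\Ind_{P^-}^G\PS_L(\tau).
\]
Finally, $\C_0(Y,X)$ is the Banach space of continuous functions vanishing at infinity on a locally compact space $Y$, with values in a Banach space $X$.

\numberwithin{theo}{subsection}

\section{Computations of cocycles}\label{sec:cocycles}

In this section we only use that $G$ is split and that $\theta$ exists, so the results also apply to the standard Levi subgroups of $G$.
We fix a finite-dimensional representation $\tau$ of $T$ and view $\tw$ as a representation of $B^-$.
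For a representation $C$ of $B^-$, let $C^\vee$ be the space of continuous linear maps $C\to\tw$, with the action $(b\mu)(f)=b\,\mu(b^{-1}f)$.
The functor $C\mapsto C^\vee$ is exact by Hahn--Banach.
Cohomology is that of \emph{abstract} groups: no continuity is required of cocycles.

\subsection{Cohomology with values in measures}

\begin{lemm}\label{lemm:meas}
Let $U\subset N^-$ be an algebraic subgroup of dimension $d\geq1$ and let $z\neq1$ be central in $U$.
Let $C$ be a representation of $B^-$ whose restriction to $U$ is $\C_0(U,X)$, with the action by right translation, for some Banach space $X$.
\begin{enumerate}
\item We have $(C^\vee)^z=0$. In particular $\Hc^0(B^-,C^\vee)=0$.
\item Sending a cocycle $c$ to the restriction of $c(z)$ to $C^z$ defines an injection
\[
\Hc^1(B^-,C^\vee)\hookrightarrow\Hom_U(C^z,\tw).
\]
\item If $d\geq2$, then $\Hc^1(B^-,C^\vee)=0$.
\end{enumerate}
\end{lemm}

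\begin{proof}
The exponential identifies $U$ with $\Qp^d$ in such a way that multiplication by $z$ adds $1$ to the first coordinate.
Hence $C$ is the space of continuous functions from $\Zp$ to the Banach space $\C_0(\Qp/\Zp\times\Qp^{d-1},X)$, and $z-1$ is the operator $f(x)\mapsto f(x+1)-f(x)$.
This operator shifts the Mahler coefficients, so it is surjective.
This proves (i).
With the open mapping theorem, it also shows that $(z-1)C^\vee$ consists exactly of the elements of $C^\vee$ which vanish on $C^z$.

Let $c$ be a cocycle.
For $u\in U$, the equality $zu=uz$ gives $(u-1)c(z)=(z-1)c(u)$, so the restriction of $c(z)$ to $C^z$ is $U$-invariant.
It is zero if $c$ is a coboundary.
Conversely, suppose that it is zero.
After subtracting a coboundary we have $c(z)=0$, so $c$ vanishes on $z^{\Z}$.
Now if $c$ vanishes on a subgroup $H$ containing $z$, and if $g\in B^-$ normalises $H$, then
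\[
z\,c(g)=c(zg)=c(g\cdot g^{-1}zg)=c(g),
\]
and $c(g)=0$ by (i).
Since $N^-$ is nilpotent, taking normalisers in $N^-$ finitely many times leads from $z^\Z$ to $N^-$, which is normal in $B^-$.
Thus $c=0$, and (ii) follows.

Suppose $d\geq2$ and let $\mu\in\Hom_U(C^z,\tw)$; note that $U$ acts trivially on $\tw$.
For compact open subgroups $K'\subset K$ of $U$ containing $z$, and for $x\in X$, invariance gives $\mu(\one_Kx)=(K:K')\,\mu(\one_{K'}x)$.
As $K/z^{\Zp}$ is an infinite pro-$p$ group, the index can be made divisible by any power of $p$.
Since $\mu$ is bounded, $\mu(\one_Kx)=0$.
The translates of the functions $\one_Kx$ span a dense subspace of $C^z=\C_0(U/z^{\Zp},X)$.
Hence $\mu=0$, and (iii) follows from (ii).
\end{proof}

\subsection{The Bruhat filtration}

Fix a standard parabolic subgroup $P$ with standard Levi subgroup $L$ and an admissible representation $\sigma$ of $L$.
Put $\Pi=\Ind_{P^-}^G\sigma$.

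The compact space $Y=P^-\backslash G$ is the disjoint union of the cells $Y_w=P^-\backslash P^-\dw B^-$, where $w$ runs over the elements of minimal length in the cosets $W_L\backslash W$.
The group $U_w=N^-\cap\dw^{-1}N\dw$ has dimension $\ell(w)$, and $u\mapsto P^-\dw u$ is a homeomorphism $U_w\to Y_w$.
The boundary of a cell is a union of cells of smaller dimension (see \cite[\S~3]{BT}).
The only cell of dimension $0$ is $Y_1$, and those of dimension $1$ are the $Y_{s_\gamma}$ with $\gamma\in\Delta-\Delta_L$.

Let $\Pi^i\subset\Pi$ be the subspace of functions which vanish on all cells of dimension less than $i$.
This is a finite decreasing filtration by $B^-$-subrepresentations.
The subspace $\Pi^1$ is stable under $P^-$, and $\Pi/\Pi^1=\sigma$.

Let $C_w$ be the representation of $B^-$ on the continuous $P^-$-equivariant functions $P^-\dw B^-\to\sigma$ whose norm, a function on $Y_w$, vanishes at infinity.
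Restriction of functions gives
\begin{equation}\label{graded}
\Pi^i/\Pi^{i+1}\cong\bigoplus_{\ell(w)=i}C_w .
\end{equation}
Indeed, a continuous section of $G\to Y$ identifies $\Pi$ isometrically with the continuous functions $Y\to\sigma$, and a continuous function on a closed subset of the profinite space $Y$ extends to $Y$.
The map $f\mapsto(u\mapsto f(\dw u))$ identifies $C_w$ with $\C_0(U_w,\sigma)$ as a representation of $U_w$.
So Lemma \ref{lemm:meas} applies to $C_w$ whenever $w\neq1$.

\subsection{Computations on the graded pieces}

It remains to treat the cells of dimension $1$.

\begin{lemm}\label{lemm:line}
For $\gamma\in\Delta-\Delta_L$, there is a linear injection, natural in $\sigma$ and $\tau$,
\[
\Hc^1(B^-,C_{s_\gamma}^\vee)\hookrightarrow\Hom_{B_L^-}\big(\sigma,\widetilde{s_\gamma(\tau)}\big)=\Hom_L\big(\sigma,\PS_L(s_\gamma(\tau))\big).
\]
\end{lemm}

\begin{proof}
Write $s=s_\gamma$.
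Fix an isomorphism $u:\Qp\to U_s=U_{-\gamma}$ and identify $C_s$ with $\C_0(\Qp,\sigma)$.
For a cocycle $c$ and $a\in\Qp^\times$, define a continuous linear map $r_a:\sigma\to\tw$ by
\[
r_a(v)=c(u(a))(\one_{a\Zp}v).
\]
The translates of the functions $\one_{\Zp}v$ span a dense subspace of $C_s^{u(1)}$.
By Lemma \ref{lemm:meas} (ii) with $z=u(1)$, the map $c\mapsto r_1$ is therefore injective on $\Hc^1(B^-,C_s^\vee)$.
It is clearly natural, so we only have to determine how $r_1$ transforms under $B_L^-$.

For an integer $n\geq1$, we have $c(u(na))=\sum_{i=0}^{n-1}u(ia)\,c(u(a))$.
The sets $ia+na\Zp$ with $0\leq i<n$ cover each point of $a\Zp$ exactly $n|n|_p=\varepsilon(n)$ times.
Hence $r_{na}=\varepsilon(n)r_a$, and so
\begin{equation}\label{scale}
r_a=\varepsilon(a)\,r_1\qquad\text{for all positive rational numbers $a$.}
\end{equation}

Let $b'\in B_L^-$ and $b=\ds^{-1}b'\ds$.
Then $b\in B^-$ because $\gamma\notin\Delta_L$.
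Put $a=\gamma(b)$, where $\gamma$ is viewed as a character of $B^-$.
If $\alpha$ is a positive root of $L$ and $i,j\geq1$, then $i\gamma-j\alpha$ has coefficients of both signs and is not a root.
So $N_L^-$ commutes with $U_\gamma$, and $\ds^{-1}N_L^-\ds$ commutes with $U_{-\gamma}$.
It follows that $u(x)b=bu(ax)$ for all $x\in\Qp$, and that $b$ acts on $C_s$ by $(bf)(x)=b'f(ax)$.
In particular $b(\one_{a\Zp}v)=\one_{\Zp}b'v$.
Evaluate the cocycle relation
\[
c(u(1))+u(1)\,c(b)=c(b)+b\,c(u(a))
\]
on this function, which is fixed by $u(1)$.
The terms in $c(b)$ cancel, and we obtain $r_1(b'v)=b\,r_a(v)$.
By \eqref{scale},
\[
r_1(b'v)=\varepsilon(\gamma(b))\,b\,r_1(v)
\]
whenever $\gamma(b)$ is a positive rational number.
These $b$ are dense in $\ds^{-1}B_L^-\ds$, because $\gamma:T\to\Qp^\times$ is open, so the equality holds for all $b$.
Finally $\theta-\gamma=s(\theta)$, so $\varepsilon(\gamma(b))\,\tw(b)=\tau(b)\,\varepsilon(\theta(b'))^{-1}$.
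This is the action of $b'$ on $\widetilde{s(\tau)}$.
\end{proof}

\subsection{Computations on an induced representation}

\begin{prop}\label{prop:key}
Let $\sigma$ be an admissible representation of $L$ and $\tau$ a finite-dimensional representation of $T$.
\begin{enumerate}
\item Induction gives a bijection $\Hom_L(\sigma,\PS_L(\tau))\to\Hom_G(\Ind_{P^-}^G\sigma,\PS(\tau))$.
\item There is an exact sequence of $E$-vector spaces, natural in $\sigma$ and $\tau$,
\begin{multline*}
\Ext^1_L(\sigma,\PS_L(\tau))\xrightarrow{\Ind}\Ext^1_G(\Ind_{P^-}^G\sigma,\PS(\tau))\\
\xrightarrow{\res}\bigoplus_{\gamma\in\Delta-\Delta_L}\Hom_L\big(\sigma,\PS_L(s_\gamma(\tau))\big).
\end{multline*}
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{graded}, Lemma \ref{lemm:meas} and descending induction on $i$, we have $\Hc^0(B^-,(\Pi^i)^\vee)=0$ for $i\geq1$ and $\Hc^1(B^-,(\Pi^i)^\vee)=0$ for $i\geq2$.
The first vanishing gives $\Hom_{B^-}(\Pi,\tw)=\Hom_{B^-}(\sigma,\tw)$, which is (i) by Frobenius reciprocity.
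The two together, with Lemma \ref{lemm:line}, give
\begin{equation}\label{H1}
\Hc^1(B^-,(\Pi^1)^\vee)\cong\Hc^1(B^-,(\Pi^1/\Pi^2)^\vee)\hookrightarrow\bigoplus_{\gamma\in\Delta-\Delta_L}\Hom_L\big(\sigma,\PS_L(s_\gamma(\tau))\big).
\end{equation}

Let $0\to\PS(\tau)\to V\to\Pi\to0$ be an extension, and let $V^1\subset V$ be the preimage of $\Pi^1$.
We have an exact sequence of $B^-$-modules
\[
0\to(\Pi^1)^\vee\to(V^1)^\vee\to\PS(\tau)^\vee\to0 .
\]
Evaluation at $1$ is an invariant element $\ev\in\PS(\tau)^\vee$.
We define $\res(V)$ to be the image of $\ev$ under the connecting homomorphism followed by \eqref{H1}.
This is linear in the class of $V$ and natural in $\sigma$ and $\tau$.
It vanishes if and only if $\ev$ extends to a $B^-$-equivariant map $\varphi:V^1\to\tw$.

If $V$ is induced from an extension of $\sigma$ by $\PS_L(\tau)$, then $f(1)\in\PS_L(\tau)$ for $f\in V^1$, and we may take $\varphi(f)=f(1)(1)$.

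Conversely, suppose that $\varphi$ exists.
By Frobenius reciprocity it gives a $P^-$-equivariant map $\varphi':V^1\to\Ind_{B^-}^{P^-}\tw=\PS_L(\tau)$.
Its restriction to $\PS(\tau)$ is the surjection $f\mapsto f_{|L}$.
Hence $\pi=V/\ker\varphi'$ is an extension of representations of $P^-$
\[
0\to\PS_L(\tau)\to\pi\to\sigma\to0 .
\]
The group $N_P^-$ acts trivially on both ends.
So $n\mapsto n-1$ is a homomorphism from $N_P^-$ to the Banach space of continuous linear maps $\sigma\to\PS_L(\tau)$.
It is bounded because $\pi$ is unitary, hence zero because $N_P^-$ is divisible.
Thus $\pi$ is a representation of $L$.
The map $V\to\Ind_{P^-}^G\pi$ given by Frobenius reciprocity induces the identity on $\PS(\tau)$ and on $\Pi$, so it is an isomorphism of extensions.
\end{proof}

Taking $P=B$, we recover the upper bounds in \cite[Théorème 1.1 (i), (ii)]{Hau16}.

\begin{coro}\label{coro:ext}
Let $\chi,\chi'$ be characters of $T$ and let $L$ be a standard Levi subgroup of $G$.
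\begin{enumerate}
\item The space $\Hom_L(\PS_L(\chi'),\PS_L(\chi))$ is $E$ if $\chi'=\chi$, and $0$ otherwise.
\item If $\chi'\neq\chi$, then
\[
\dim_E\Ext^1_L(\PS_L(\chi'),\PS_L(\chi))\leq\card\{\alpha\in\Delta_L\mid\chi'=s_\alpha(\chi)\}.
\]
\end{enumerate}
\end{coro}

\begin{proof}
Apply Proposition \ref{prop:key} to the group $L$ and its Borel subgroup.
An extension of two distinct characters of the commutative group $T$ splits, so $\res$ is injective in case (ii).
\end{proof}

\section{Application to extensions}

\subsection{Characters}

Put $s_0=1$.
A pair of characters $(\chi,\chi')$ is a \emph{step with label $0$} if $\chi'=\chi$, and a \emph{step with label $\alpha\in\Delta$} if $\chi'=s_\alpha(\chi)\neq\chi$.

Since the centre of $G$ is connected, there are cocharacters $(\lambda_\gamma)_{\gamma\in\Delta}$ of $T$ with $\langle\alpha,\lambda_\gamma\rangle=\delta_{\alpha\gamma}$ for $\alpha\in\Delta$.
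Put
\[
D(\chi,\chi')=\{\gamma\in\Delta\mid\chi\circ\lambda_\gamma\neq\chi'\circ\lambda_\gamma\}.
\]

\begin{lemm}\label{lemm:char}
\begin{enumerate}
\item If $I\in\Sc(\Delta)$ and $s_\alpha(\chi)\neq\chi$ for all $\alpha\in I$, then $D(\chi,s_I(\chi))=I$.
In particular, the label of a step is unique.
\item Let $(\chi,\chi')$ and $(\chi',\chi'')$ be steps with labels $a$ and $b$, where $a\in\Delta$ and $b\neq a$.
Then $\chi''\neq\chi$.
If $(\chi,\psi)$ and $(\psi,\chi'')$ are also steps and $\psi\neq\chi'$, then their labels are $b$ and $a$, in this order, and either $b=0$ or $b\perp a$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{refl}
s_\alpha(\chi)=\chi\cdot(\chi\circ\alpha^\vee\circ\alpha)^{-1},
\end{equation}
and more generally $s_I(\chi)=\chi\cdot\prod_{\alpha\in I}(\chi\circ\alpha^\vee\circ\alpha)^{-1}$.
If $s_\alpha(\chi)\neq\chi$, then $\chi\circ\alpha^\vee\neq1$.
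Composing with $\lambda_\gamma$ gives (i).

By (i), a step with label $\alpha$ changes $\chi\circ\lambda_\gamma$ for $\gamma=\alpha$ and for no other $\gamma$.
So two consecutive steps with distinct labels $a,b$ lead from $\chi$ to a character $\chi''$ with $D(\chi,\chi'')=\{a,b\}-\{0\}$, whereas two steps with equal labels lead back to $\chi$.
This proves (ii), except for the orthogonality.
Suppose that $a=\alpha$ and $b=\beta$ are both roots.
Then $\chi\circ\alpha^\vee\neq1$, $\chi\circ\beta^\vee\neq1$ and $s_\alpha s_\beta(\chi)=s_\beta s_\alpha(\chi)$.
Composing the last equality with $\lambda_\alpha$ and using \eqref{refl}, we find $s_\beta(\chi)\circ\alpha^\vee=\chi\circ\alpha^\vee$, that is, $(\chi\circ\beta^\vee)^{\langle\beta,\alpha^\vee\rangle}=1$.
Hence $\langle\beta,\alpha^\vee\rangle\neq-1$, and symmetrically $\langle\alpha,\beta^\vee\rangle\neq-1$.
For distinct simple roots this forces $\alpha\perp\beta$.
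\end{proof}

\subsection{Non-existence of chains of principal series}\label{ssec:chain}

Write $\E(\chi,\chi')=\Ext^1_G(\PS(\chi'),\PS(\chi))$.
By Corollary \ref{coro:ext} and Lemma \ref{lemm:char}, this space is zero unless $(\chi,\chi')$ is a step, and it has dimension at most $1$ if $\chi'\neq\chi$.

\begin{theo}\label{theo:chain}
Let $\chi,\chi',\chi''$ be characters with $\chi\neq\chi''$.
If $\chi'=\chi$, assume that $\chi$ is weakly generic.
If $e\in\E(\chi,\chi')$ and $e'\in\E(\chi',\chi'')$ are non-zero, then their Yoneda product $ee'\in\Ext^2_G(\PS(\chi''),\PS(\chi))$ is non-zero.
\end{theo}

\begin{rema}
A representation as in Theorem \ref{theo:1} would have two non-split subquotients of length two, whose classes $e,e'$ satisfy $ee'=0$.
So Theorem \ref{theo:1} follows.
Only the first case below is needed for Theorem \ref{theo:2}.
\end{rema}

\begin{proof}
Suppose that $ee'=0$.

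\medskip

\emph{First case: $\chi'\neq\chi$.}
Then $\chi'=s_\beta(\chi)$ for a unique $\beta\in\Delta$.
We apply Proposition \ref{prop:key} to the maximal parabolic subgroup $P$ with $\Delta_L=\Delta-\{\beta\}$, and use Corollary \ref{coro:ext} for $L$.

We have $\Ext^1_L(\PS_L(\chi'),\PS_L(\chi))=0$, so $\res(e)$ is a non-zero endomorphism of $\PS_L(\chi')$, that is, a non-zero scalar.
On the other hand $\res(e')$ lies in $\Hom_L(\PS_L(\chi''),\PS_L(\chi))=0$.
So $e'$ is induced from an extension
\[
0\to\PS_L(\chi')\to\sigma\to\PS_L(\chi'')\to0,
\]
which is not split because $e'\neq0$.
Since $ee'=0$, the class $e$ is the restriction of a class $\xi\in\Ext^1_G(\Ind_{P^-}^G\sigma,\PS(\chi))$.
By naturality in $\sigma$, the morphism $\res(\xi):\sigma\to\PS_L(\chi')$ restricts to $\res(e)$ on $\PS_L(\chi')$.
Hence $\sigma$ splits, a contradiction.

\medskip

\emph{Second case: $\chi'=\chi$.}
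We apply Proposition \ref{prop:key} with $P=B$.
Since $\chi$ is weakly generic, $\res(e)=0$.
So $e$ is the class of $\PS(\tau)$ for a non-split extension $\tau$ of $\chi$ by $\chi$.
Since $\chi''\neq\chi$, we have $\res(e')\neq0$: for some $\beta\in\Delta$, the $\beta$-component of $\res(e')$ is an isomorphism $\widetilde{\chi''}\to\widetilde{s_\beta(\chi)}$.
Since $ee'=0$, the class $e'$ lifts to $\Ext^1_G(\PS(\chi''),\PS(\tau))$.
By naturality in $\tau$, this isomorphism factors through the surjection $\widetilde{s_\beta(\tau)}\to\widetilde{s_\beta(\chi)}$.
Hence $\tau$ splits, a contradiction.
\end{proof}

\subsection{The Breuil--Herzig construction}\label{ssec:BH}

\begin{defi}
Let $\chi$ be a character and $J\subset\Delta$.
An admissible representation $\Pi$ of $G$ is \emph{of type $(\chi,J)$} if its socle is irreducible and isomorphic to $\PS(\chi)$, and if every irreducible subquotient of $\Pi/\soc\Pi$ is of the form $\PS(\psi)$ with $\psi\neq\chi$ and $\psi\neq s_\alpha(\chi)$ for all $\alpha\in\Delta-J$.
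\end{defi}

The following bound requires no hypothesis on $\chi$.

\begin{prop}\label{prop:length}
A representation of type $(\chi,J)$ has finite length, at most $\card\Sc(J)$.
\end{prop}

\begin{proof}
Let $\Pi$ be of type $(\chi,J)$.
Its non-zero subrepresentations have the same type.
As $\Pi$ is artinian, if its length were infinite it would have subrepresentations of arbitrarily large finite length.
So we may assume that its length is finite.

\medskip

\emph{Step 1: tensors attached to the socle filtration.}
Let $0=\soc^{-1}\Pi\subset\soc^0\Pi\subset\cdots$ be the socle filtration and $\Gr^n=\soc^n\Pi/\soc^{n-1}\Pi$.
By Corollary \ref{coro:ext} (i) we can write
\[
\Gr^n=\bigoplus_\psi M_n(\psi)\otimes_E\PS(\psi),
\]
where $M_n(\psi)=\Hom_G(\PS(\psi),\Gr^n)$ if $\PS(\psi)$ is irreducible, and $M_n(\psi)=0$ otherwise.
For $n\geq1$, let $x_n\in\Ext^1_G(\Gr^n,\Gr^{n-1})$ be the class of $\soc^n\Pi/\soc^{n-2}\Pi$.
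Pulling back $x_n$ defines a linear map
\[
M_n(\psi)\to\Ext^1_G(\PS(\psi),\Gr^{n-1})=\bigoplus_{\psi'}M_{n-1}(\psi')\otimes\E(\psi',\psi).
\]
It is injective because $\Gr^{n-1}$ is the whole socle of $\Pi/\soc^{n-2}\Pi$.
Iterating until we reach $\Gr^0=\PS(\chi)$, we obtain an injection
\[
M_n(\psi)\hookrightarrow\bigoplus_c\E(\chi_0,\chi_1)\otimes\dots\otimes\E(\chi_{n-1},\chi_n),\qquad m\mapsto(m_c)_c .
\]
Here $c=(\chi_0,\dots,\chi_n)$ runs over the \emph{paths} from $\chi_0=\chi$ to $\chi_n=\psi$, that is, the sequences in which each $(\chi_{i-1},\chi_i)$ is a step.
We have $m_c=0$ unless $\PS(\chi_i)$ occurs in $\Gr^i$ for every $i$.

The classes $x_i$ and $x_{i+1}$ both come from the representation $\soc^{i+1}\Pi/\soc^{i-2}\Pi$, so $x_ix_{i+1}=0$.
Let $\mu_i$ denote the Yoneda product of the $i$-th and $(i+1)$-th tensor factors.
Then for every path $c$ and $1\leq i<n$,
\begin{equation}\label{rel}
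\sum_{c'}\mu_i(m_{c'})=0,
\end{equation}
where $c'$ runs over the paths which agree with $c$ except possibly at $\chi_i$.

\medskip

\emph{Step 2: two rules on words.}
A path is determined by the word $a_1\dots a_n$ formed by the labels of its steps.
Let $n\geq1$, let $m\in M_n(\psi)$ be non-zero, and let $\Sigma$ be the non-empty set of words of the paths $c$ with $m_c\neq0$.
Every word $a_1\dots a_n\in\Sigma$ obeys the following rules.
\begin{itemize}
\item[(a)] We have $a_1\in J$, and $a_2\neq a_1$ if $n\geq2$.
\item[(b)] If $a_i\in\Delta$ and $a_{i+1}\neq a_i$, then $a_{i+1}=0$ or $a_{i+1}\perp a_i$, and exchanging $a_i$ and $a_{i+1}$ gives another word of $\Sigma$.
\end{itemize}
Rule (a) holds because $\PS(\chi_1)$ and $\PS(\chi_2)$ occur in $\Pi/\soc\Pi$.
In the situation of (b), the character $\chi_{i-1}$ differs from $\chi_i$ and from $\chi_{i+1}$, by Lemma \ref{lemm:char} (ii).
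Since $\E(\chi_{i-1},\chi_i)$ is a line, Theorem \ref{theo:chain} says that the Yoneda product is injective on $\E(\chi_{i-1},\chi_i)\otimes\E(\chi_i,\chi_{i+1})$.
Thus $\mu_i(m_c)\neq0$, and the sum \eqref{rel} has a second non-zero term.
Now (b) follows from Lemma \ref{lemm:char} (ii).

\medskip

\emph{Step 3: counting.}
We claim that the letters of a word $a_1\dots a_n\in\Sigma$ are distinct, pairwise orthogonal elements of $J$.
Assume this for $a_1,\dots,a_{k-1}$.
If $a_k=a_j$ for some $j<k$, rule (b) lets us move $a_j$ to the first place and then $a_k$ to the second, which contradicts (a).
So $a_k$ differs from all the preceding letters, and (b) lets us move it to the first place.
Then $a_k\in J$ by (a), and $a_k$ is orthogonal to each letter it has crossed by (b).
The claim follows by induction on $k$.

By (b) again, $\Sigma$ is stable under all permutations of the letters.
Fix a total order on $\Delta$.
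Then $\Sigma$ contains the word obtained by listing some $I\in\Sc(J)$ in increasing order, where $\card I=n$ and $s_I(\chi)=\psi$.
So $M_n(\psi)$ injects into the sum of the tensor products attached to these increasing words.
Each of them has dimension at most $1$, since no letter is $0$.
Therefore
\[
\dim_EM_n(\psi)\leq\card\{I\in\Sc(J)\mid\card I=n,\ s_I(\chi)=\psi\}.
\]
This also holds for $n=0$, and we conclude by summing over $n$ and $\psi$.
\end{proof}

We now recall the construction of \cite[\S~3.3]{BH}, in the generality of \cite[\S~3.3]{Hau19}.
Let $\chi$ be generic and let $J\subset\Delta$ be such that $\PS(s_I(\chi))$ is irreducible for all $I\in\Sc(J)$.
The standard Levi subgroup with simple roots $I\in\Sc(J)$ is the product of a torus and of copies of $\GL_2$ indexed by $I$.
On the copy indexed by $\alpha$, take the non-split extension of the principal series attached to $s_\alpha(\chi)$ by the one attached to $\chi$ (\cite[Proposition B.2]{BH}).
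On the torus, take the restriction of $\widetilde{\chi}$.
Form the completed tensor product and induce it to $G$.
The inductive limit of these representations over $I\in\Sc(J)$ is denoted by $\Pi(\chi)_J$, and by definition
\[
\Pi(\chi)_{\Psi,w}=\Pi(w(\chi))_{\Delta\cap w(\Psi)} .
\]

By construction, the Jordan--Hölder factors of $\Pi(\chi)_J$ are the $\PS(s_I(\chi))$ with $I\in\Sc(J)$, each occurring once; they are pairwise non-isomorphic by Lemma \ref{lemm:char} (i) and Corollary \ref{coro:ext} (i).
For $\alpha\in I$, there is a subquotient which is an extension of $\PS(s_I(\chi))$ by $\PS(s_{I-\{\alpha\}}(\chi))$ and is induced from a non-split extension.
It is non-split by Proposition \ref{prop:key} (i).
So the socle of $\Pi(\chi)_J$ is $\PS(\chi)$.
We need nothing more about $\Pi(\chi)_J$ than its socle and its factors.

\begin{theo}\label{theo:ord}
Let $\chi$ be generic and let $J\subset\Delta$ be such that $\PS(s_I(\chi))$ is irreducible for all $I\in\Sc(J)$.
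Then $\Pi(\chi)_J$ is of type $(\chi,J)$, and every representation of type $(\chi,J)$ embeds in it.
\end{theo}

\begin{proof}
Let $I\in\Sc(J)$ be non-empty.
By Lemma \ref{lemm:char} (i), the character $s_I(\chi)$ differs from $\chi$ and from $s_\alpha(\chi)$ for $\alpha\in\Delta-J$.
Hence $\Pi(\chi)_J$ is of type $(\chi,J)$, and its length is $\card\Sc(J)$.

Let $\Pi$ be of type $(\chi,J)$; it has finite length by Proposition \ref{prop:length}.
Let $Z$ be the amalgamated sum of $\Pi$ and $\Pi(\chi)_J$ over their common socle $S=\PS(\chi)$.
Choose a subrepresentation $K\subset Z$ which is maximal among those not containing $S$.
Then $Z/K$ has socle $S$, and its quotient by $S$ is a quotient of $\Pi/S\oplus\Pi(\chi)_J/S$.
So $Z/K$ is of type $(\chi,J)$.
The maps from $\Pi$ and from $\Pi(\chi)_J$ to $Z/K$ are injective on socles, hence injective.
By Proposition \ref{prop:length}, the second one is an isomorphism.
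\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Put $J=\Delta\cap w(\Psi)$.
For $\alpha\in\Delta$, the reflection $s_\alpha$ permutes $\Phi^+-\{\alpha\}$, so $s_\alpha w\in W_\Psi$ if and only if $\alpha\notin J$.
The weaker hypothesis of Theorem \ref{theo:2} thus says exactly that $\Pi$ is of type $(w(\chi),J)$.
Apply Theorem \ref{theo:ord} to the generic character $w(\chi)$.
\end{proof}

\begin{rema}\label{rema:largest}
If $I\in\Sc(\Delta\cap w(\Psi))$ is non-empty, then $s_Iw\notin W_\Psi$.
So $\Pi(\chi)_{\Psi,w}$ also satisfies the stronger hypothesis of Theorem \ref{theo:2} when $\chi$ is strongly generic.
The same holds when $\Psi=\Phi^+$, since the two hypotheses then coincide.

It can fail in general.
Take $G=\mathrm{G}_2$, $\Delta=\{\alpha,\beta\}$, $p\geq5$ and $\chi=(\eta_1\circ\alpha)(\eta_2\circ\beta)$ with distinct non-trivial quadratic characters $\eta_1,\eta_2$, as in \cite[\S~3.1]{Hau19}.
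Then $\chi$ is generic and is fixed by the longest element $w_0=-1$.
The principal series attached to its conjugates are irreducible, because their reductions are (\cite[Theorem 1.3]{Abe}).
For $\Psi=\{\alpha\}$ we have $s_\alpha w_0\in W_\Psi$, and yet $\PS(s_\alpha w_0(\chi))=\PS(s_\alpha(\chi))$ occurs in $\Pi(\chi)_{\Psi,1}$.
The word ``largest'' in \cite[Théorème 1.2]{Hau19} should therefore be read as the embedding statement, which is what is proved there.
\end{rema}

\begin{coro}\label{coro:BH}
Corollary \ref{coro:1} holds.
In particular, so does \cite[Conjecture 3.5.1]{BH} when the representations \eqref{const} are irreducible.
\end{coro}

\begin{proof}
A representation with the same socle and factors as $\Pi(\chi)_J$ is of type $(\chi,J)$.
It embeds in $\Pi(\chi)_J$ and has the same length, so it is isomorphic to it.
This applies in particular to a representation with the same socle layers, which is the statement of the conjecture.
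\end{proof}

\begin{coro}\label{coro:ord}
Corollary \ref{coro:2} holds.
\end{coro}

\begin{proof}
The representation $\bigoplus_w\Pi(\chi)_{\Psi,w}$ satisfies (i) and (ii) by Remark \ref{rema:largest}.
Let $\Pi$ satisfy them, and assume first that it has finite length.
For $w\in W_\Psi$, choose $K_w\subset\Pi$ maximal among the subrepresentations which contain the other summands of the socle but not $\PS(w(\chi))$.
Theorem \ref{theo:2} embeds $\Pi/K_w$ in $\Pi(\chi)_{\Psi,w}$.
The map $\Pi\to\bigoplus_w\Pi/K_w$ is injective on the socle, hence injective.
For general $\Pi$, this bounds the length of the subrepresentations of finite length which contain $\soc\Pi$.
Since $\Pi$ is artinian, it has finite length.
\end{proof}

\begin{rema}
The same arguments prove the analogous statements for smooth admissible representations over the residue field of $E$.
One replaces $\C_0$ by locally constant functions with compact support, and continuous linear maps by all linear maps.
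Boundedness was used to show that an invariant measure and a homomorphism from a divisible group vanish.
Both now vanish because $p=0$ in the coefficients.
\end{rema}

\begin{thebibliography}{Hau19}

\bibitem[Abe13]{Abe}
N.~Abe, \emph{On a classification of irreducible admissible modulo $p$ representations of a $p$-adic split reductive group}, Compos. Math. \textbf{149} (2013), 2139--2168.

\bibitem[BH15]{BH}
C.~Breuil and F.~Herzig, \emph{Ordinary representations of $G(\Qp)$ and fundamental algebraic representations}, Duke Math. J. \textbf{164} (2015), 1271--1352.

\bibitem[BT72]{BT}
A.~Borel and J.~Tits, \emph{Compléments à l'article ``Groupes réductifs''}, Publ. Math. IHÉS \textbf{41} (1972), 253--276.

\bibitem[BZ77]{BZ}
I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. École Norm. Sup. \textbf{10} (1977), 441--472.

\bibitem[Col10]{Col}
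P.~Colmez, \emph{Représentations de $\GL_2(\Qp)$ et $(\varphi,\Gamma)$-modules}, Astérisque \textbf{330} (2010), 281--509.

\bibitem[Eme10]{Em2}
M.~Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups II. Derived functors}, Astérisque \textbf{331} (2010), 403--459.

\bibitem[Hau16]{Hau16}
J.~Hauseux, \emph{Extensions entre séries principales $p$-adiques et modulo $p$ de $G(F)$}, J. Inst. Math. Jussieu \textbf{15} (2016); arXiv:1307.1818.

\bibitem[Hau18]{Hau18}
J.~Hauseux, \emph{Parabolic induction and extensions}, Algebra Number Theory \textbf{12} (2018); arXiv:1607.02031.

\bibitem[Hau19]{Hau19}
J.~Hauseux, \emph{Sur une conjecture de Breuil-Herzig}, J. reine angew. Math. (2019); arXiv:1405.6371. We follow the statements and numbering of the arXiv version.

\bibitem[Hey23]{Hey}
C.~Heyer, \emph{The geometrical lemma for smooth representations in natural characteristic}, arXiv:2303.14721.

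\bibitem[JZ25]{JZ}
G.~Jakovác and G.~Zábrádi, \emph{Finiteness properties of generalized Montréal functors with applications to mod $p$ representations of $\GL_n(\Qp)$}, arXiv:2501.18396.

\bibitem[ST02]{ST}
P.~Schneider and J.~Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\end{thebibliography}

\end{document}
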